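\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\pl}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The sharp rate of the diffusion phenomenon for an abstract damped wave equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare an abstract damped wave equation $u''+Bu'+Au=0$ with the heat type equation $Bv'+Av=0$. The operators need not be self-adjoint, bounded or commuting. Under a Routh--Hurwitz condition, which is void for self-adjoint $A$, we find the optimal decay rate of $u-v$ for all concave bounds on the skew parts of $A$ and $B$. In terms of these bounds, the rate $t^{-1}$ of the self-adjoint case persists exactly when $A$ is sectorial and the skew part of $B$ has order at most $2/3$ relative to $A$. We apply the result to waves in Euclidean space with drift and gyroscopic terms.

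\medskip
\noindent AMS SUBJECT CLASSIFICATION: 35L90, 35B40, 34G10, 47A12
\end{abstract}

\section{Introduction}
This paper concerns the large time behavior of the Cauchy problem
\begin{equation}\label{wave}
(\pl_t^2+A+B\pl_t)u=0,\qquad u|_{t=0}=u_0\in V,\quad \pl_tu|_{t=0}=u_1\in H.
\end{equation}
Here $V\subset H$ are complex Hilbert spaces with dense continuous inclusion, $V^*\supset H$ is the antidual of $V$, and $A,B:V\to V^*$ are bounded. We write $A=A_0+iA_1$ and $B=B_0+iB_1$ with symmetric $A_j,B_j$, and put $a[w]=\la A_0w,w\ra$, $b[w]=\la B_0w,w\ra$. Our standing assumption is
\begin{equation}\label{pos}
a[w]\ge0,\qquad b[w]\ge\|w\|_H^2,\qquad \|w\|_V^2=a[w]+b[w].
\end{equation}
A lower bound $b[w]\ge c\|w\|_H^2$ reduces to this by a change of the time scale. Let $\alpha,\beta:[0,\infty)\to[0,\infty)$ be continuous and concave. We say that $(A,B)$ is \emph{of type} $(\alpha,\beta)$ if \eqref{pos} holds and
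\begin{equation}\label{type}
|\la A_1w,w\ra|\le\alpha(a[w]),\qquad |\la B_1w,w\ra|\le\beta(a[w])\qquad\text{whenever } b[w]=1.
\end{equation}
A model case is
\begin{equation}\label{model}
\big(\pl_t^2-\Delta+W\cdot\nabla+(q(x)+E\cdot\nabla)\pl_t\big)u=0\quad\text{in }(0,\infty)\times\R^d,
\end{equation}
where $q\ge1$ is bounded and $W,E$ are bounded divergence free vector fields.

We wish to compare $u$ with a solution of
\begin{equation}\label{heat}
(B\pl_t+A)v=0.
\end{equation}
To see what can be expected, let $A=x+in$ and $B=1+ig$ be numbers. Both roots of $\lambda^2+B\lambda+A$ have negative real part if and only if $n^2-gn<x$. We therefore impose the Routh--Hurwitz condition
\begin{equation}\label{RH}
\alpha(x)\big(\alpha(x)+\beta(x)\big)\le\kappa x\quad(x\ge0)\qquad\text{for some }\kappa<1.
\end{equation}
If $A$ is symmetric, this is no restriction on $B$, since we may take $\alpha=0$ and $\beta(x)=\|B\|(1+x)$. For small $x$, dropping $\lambda^2$ moves the slow root by about $x^2+n^2$, and this error accumulates during a time $1/x$. For large $x$ and $|g|\gg\sqrt x$, there is a root of frequency about $x/|g|$ whose decay rate is only about $x/g^2$. These two effects suggest the function
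\begin{equation}\label{rho}
\rho(t)=\frac1t+t\,\alpha\Big(\frac1t\Big)^2+\sup_{x\ge1}\frac{\beta(x)}{x}\exp\Big(-\frac{tx}{\beta(x)^2}\Big),\qquad t>0,
\end{equation}
where the last term is $0$ if $\beta=0$.

We use two solutions $\tilde v$ and $v$ of \eqref{heat}, determined by
\begin{equation}\label{data}
B\tilde v|_{t=0}=Bu_0+u_1,\qquad (A+B)v|_{t=0}=Bu_0+u_1 .
\end{equation}
Precise definitions are in Section 2. The first is the customary profile. The second is a regularization of it, and $\tilde v=v-\pl_tv$. Regularization is needed in general, because \eqref{heat} may have no smoothing effect.

\begin{theorem}\label{main}
Assume \eqref{RH}. There is $C>0$, depending only on $\alpha$ and $\beta$, such that for every pair of type $(\alpha,\beta)$, all $u_0\in V$, $u_1\in H$ and $t\ge1$,
\begin{equation}\label{est}
\|u(t)-v(t)\|_H\le C\rho(t/C)\,(\|u_0\|_V+\|u_1\|_H).
\end{equation}
If $\beta(x)={\cal O}(x^\theta)$ as $x\to\infty$ for some $\theta<1/2$, then also
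\begin{equation}\label{est2}
\|u(t)-\tilde v(t)\|_H\le C\big(t^{-1}+t\,\alpha(1/t)^2\big)(\|u_0\|_V+\|u_1\|_H).
\end{equation}
\end{theorem}

\begin{remark}
Nishiyama \cite[Theorem 1.1]{Ni} proved \eqref{est2} for self-adjoint $A$ and bounded self-adjoint $B$ such that $B^{\pm1/2}$ act continuously on $D(A)$. This is contained in the case $\alpha=\beta=0$, in which our constant is absolute. The theorem is false for $\kappa=1$, and \eqref{est2} is false for $\theta=1/2$; see Remark \ref{kappa} and Proposition \ref{half}.
\end{remark}

It is natural to ask whether $\rho$ can be replaced by a smaller function for some $\alpha,\beta$. Our second result says that it never can. We set
$$D(t)=\sup\{\|u(t)-v(t)\|_H;\ \|u_0\|_V+\|u_1\|_H\le1\}.$$

\begin{theorem}\label{main2}
For any $\alpha,\beta$ satisfying \eqref{RH}, there are $C>0$ and a pair of type $(\alpha,\beta)$ with $B_0=Id$ such that $D(t)\ge C^{-1}\rho(Ct)$ for all $t\ge C$.
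\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{RH} and let $0<\gamma\le1$. Then $D(t)={\cal O}(t^{-\gamma})$ for every pair of type $(\alpha,\beta)$ if and only if
$$\alpha(x)={\cal O}\big(x^{\frac{1+\gamma}2}\big)\ \ (x\to0)\qquad\text{and}\qquad \beta(x)={\cal O}\big(x^{\frac{1+\gamma}{1+2\gamma}}\big)\ \ (x\to\infty).$$
For $\gamma=1$ the exponents are $1$ and $2/3$. Moreover $D(t)\to0$ for every pair of type $(\alpha,\beta)$ if and only if $\alpha(x)=o(\sqrt x)$ as $x\to0$ and $\beta(x)=o(x)$ as $x\to\infty$.
\end{corollary}

For symmetric $A$, each individual difference $u-v$ tends to zero even when there is no uniform rate, see Proposition \ref{individual}. The last section treats \eqref{model} with measurable coefficients, see Theorem \ref{app}.

We close the introduction with related work. For $B=Id$ and self-adjoint $A$, the abstract diffusion phenomenon is due to Ikehata and Nishihara \cite{Ik-Ni}, and the optimal rate $t^{-1}$ to Chill and Haraux \cite{Ch-Ha}. Sobajima \cite{So} gave expansions of every order, also regularizing the data by a resolvent. Non-commuting self-adjoint pairs were treated in \cite{Ni} and by Radu, Todorova and Yordanov \cite{Ra-To-Yo}.

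The closest recent work is that of Kr\'ol, Latushkin and Tomilov \cite{Kr-La-To}. They require no symmetry, but take $B$ bounded and assume
$$\sup_{s\ne0}|s|\,\|(-s^2+isB+A)^{-1}\|<\infty,$$
together with a resolvent bound for \eqref{heat}. Among other results, they obtain the rate $t^{-1}$ for suitably regular data. Theorem \ref{main} allows unbounded $B$, is uniform over all finite energy data, and assumes no resolvent bound. In fact the displayed bound fails in general when $\alpha(x)/x$ is unbounded. On the other hand, \cite{Kr-La-To} covers Banach spaces and degenerate damping, which we do not consider.

Numerical ranges were used to locate the spectrum and to prove exponential decay in \cite{Ve}, \cite{Ja-Tr-Tr-Vo}. Stability conditions for non-symmetric $A$ appear in \cite{Ar}, \cite{At-Ma}. From \cite{Ni} we take the comparison of the two resolvents on a contour near the origin. Logarithmic gains from contour shifts, and square integral resolvent bounds in Hilbert space, are familiar from semigroup theory \cite{Ba-Du}, \cite{Bo-To}. The main point here is to choose, for each frequency, a norm on $V$ in which one of the two skew parts is a bounded perturbation.

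\section{Abstract damped wave equation}
In Sections 2--5 we fix a pair of type $(\alpha,\beta)$ and assume \eqref{RH}. Positive constants $C,c$ depend only on $\alpha,\beta$. Note that $(A^*,B^*)$ has the same type. For $x>0$ we put
$$\|w\|_x^2=b[w]+a[w]/x,$$
so that $\|w\|_H\le\|w\|_x$. The same symbol denotes the norm of an operator between $V$ and $V^*$ with respect to $\|\cdot\|_x$ and its dual norm. By concavity $\alpha$ is non-decreasing and $\alpha(r)\le\alpha(x)\max(1,r/x)$, and likewise for $\beta$. Hence
\begin{equation}\label{norms}
\|Id\|_x\le1,\quad\|B_0\|_x\le1,\quad\|A_0\|_x\le x,\quad\|A_1\|_x\le\alpha(x),\quad\|B_1\|_x\le\beta(x).
\end{equation}
We treat the two equations together by setting, for $j=0,1$,
$$P_j(\lambda)=j\lambda^2+\lambda B+A,\qquad R_j(\lambda)=P_j(\lambda)^{-1},\qquad Z_j(\lambda)=\lambda R_j(\lambda).$$
For $w\in V$ with $b[w]=1$ we write
\begin{equation}\label{p}
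r=a[w],\qquad p=\la P_j(\lambda)w,w\ra=m\lambda^2+(1+ig)\lambda+r+in,
\end{equation}
where $0\le m\le1$, $|n|\le\alpha(r)$ and $|g|\le\beta(r)$. By the Lax--Milgram theorem, if $|p|\ge K(1+r/x)$ for all such $w$, then $R_j(\lambda)$ exists and $\|R_j(\lambda)\|_x\le1/K$.

\begin{lemma}\label{scalar}
For $\re\lambda=\sigma>0$ we have
\begin{align}
&|p|\ge|\lambda+in|,\label{p1}\\
&\big(2+|\lambda|+\alpha(r)+\beta(r)\big)|p|\ge(1-\kappa)r,\label{p2}\\
&|p|\ge r-|\lambda|\big(j|\lambda|+\beta(r)\big),\label{p3}\\
&|p|\ge(1-\kappa)r\quad\text{if }|\lambda|\le\alpha(r),\label{p4}\\
&|p|\ge(1-\kappa)\sigma r/(2|\lambda|).\label{p5}
\end{align}
\end{lemma}
\begin{proof}
Put $z=\lambda+in$ and $p_*=r+gn-mn^2$. By \eqref{RH}, $p_*\ge(1-\kappa)r$. We have
$$p=mz^2+\big(1+i(g-2mn)\big)z+p_*.$$
Taking the real part of $p/z$ gives $|p|\ge|z|+p_*\sigma/|z|$. This proves \eqref{p1}, and also \eqref{p5} when $\alpha(r)\le|\lambda|$. The identity $p_*=p-z(1+ig+m(\lambda-in))$ and \eqref{p1} give \eqref{p2}. The real part of \eqref{p} gives \eqref{p3}. Finally, \eqref{p3} and \eqref{RH} imply \eqref{p4}, and hence the remaining case of \eqref{p5}.
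\end{proof}

By \eqref{p1} and \eqref{p5}, $R_j(\lambda):V^*\to V$ is holomorphic for $\re\lambda>0$ and polynomially bounded on each half-plane $\re\lambda\ge\sigma>0$. Put
$$f=Bu_0+u_1,\qquad v_0=(A+B)^{-1}f,$$
so that $\|v_0\|_V\le\|f\|_{V^*}$. As usual, we extend solutions by zero to $t<0$ and read \eqref{wave} as $P_1(\pl_t)u=u_0\delta_0'+f\delta_0$, and similarly for \eqref{heat}, \eqref{data}. These problems have unique solutions among Laplace transformable $V$-valued distributions supported in $t\ge0$. Their transforms are
\begin{equation}\label{laplace}
\hat u=R_1(\lambda)(\lambda u_0+f),\qquad \hat{\tilde v}=R_0(\lambda)f,\qquad \hat v=R_0(\lambda)Bv_0=\frac{R_0(\lambda)f-v_0}{1-\lambda}.
\end{equation}
The last equality says that $\tilde v=v-\pl_tv$ for $t>0$. With $q_j=Z_ju_1-R_jAu_0$ we also have
\begin{equation}\label{deriv}
\lambda\hat u-u_0=q_1,\qquad \lambda\hat{\tilde v}-u_0=q_0,\qquad\lambda\hat v-v_0=-R_0Av_0 .
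\end{equation}
We shall see in Remark \ref{reg} that $u$ and $v$ are continuous functions with values in $H$.

\section{Resolvent estimate}
From now on,
$$L=\frac1{4(1+\beta(1))},\qquad t\ge1/L,\qquad\sigma=1/t,\qquad\lambda=\sigma+is,\quad s\in\R,$$
unless stated otherwise. We begin with the low frequencies $|s|\le L$. Let $x=x(s)$ be the smallest $x\ge\sigma$ with $x+\alpha(x)\ge|s|$. This is an even $1$-Lipschitz function of $s$, and
\begin{equation}\label{xlow}
\sigma\le x\le L,\qquad|\lambda|\le2(x+\alpha(x)).
\end{equation}

\begin{lemma}\label{low}
For $|s|\le L$ we have $\|R_j(\lambda)\|_x\le C/x$. If $c_0>0$ is a sufficiently small constant and $|\mu-\lambda|\le c_0x$, then $R_j(\mu)$ exists and
\begin{equation}\label{lowc}
\|R_j(\mu)F\|_x\le2\|R_j(\lambda)F\|_x,\qquad F\in V^*.
\end{equation}
\end{lemma}
\begin{proof}
Since $|\lambda|\le2L$, we have $|p|\ge cr$, by \eqref{p2} if $r\le1$ and by \eqref{p3} if $r\ge1$. If $r\le x$, then \eqref{p1} gives $|p|\ge\max(\sigma,|s|-\alpha(x))=x$. Thus $|p|\ge cx(1+r/x)$ in all cases, which is the first claim. By \eqref{norms}, $\|P_j(\mu)-P_j(\lambda)\|_x\le C|\mu-\lambda|$. The second claim follows from
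$$R_j(\mu)=\big(Id+R_j(\lambda)(P_j(\mu)-P_j(\lambda))\big)^{-1}R_j(\lambda).\qedhere$$
\end{proof}

Next let $|s|\ge L$, so that $|s|\le|\lambda|\le2|s|$. We take a parameter $\tau>0$, on which no constant will depend, and put
$$\eta=\rho(\tau),\qquad\delta=\delta(s)=\sigma+\frac1\tau\log_+\frac1{8|s|\eta}.$$
Since $\eta\ge1/\tau$, we have $\sigma\le\delta\le L+1/(8L)$. Let $X=X(s)$ be the largest $X\le|\lambda|^2/\delta$ with $\alpha(X)\le|\lambda|$, and let $M=X/|\lambda|^2$. By \eqref{RH}, $\alpha(|\lambda|^2)\le|\lambda|$. Therefore
\begin{equation}\label{Xhigh}
c\le M\le1/\delta\le t,\qquad\|A_1\|_X\le|\lambda|,\qquad\|A\|_X\le CM|\lambda|^2.
\end{equation}

\begin{lemma}\label{high}
For $|s|\ge L$ we have $\|Z_j(\lambda)\|_X\le C$. If $c_0>0$ is a sufficiently small constant and $|\mu-\lambda|\le c_0\delta$, then $|\mu-\lambda|\le|\lambda|/2$, $R_j(\mu)$ exists and
\begin{equation}\label{highc}
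\|Z_j(\mu)F\|_X\le2\|Z_j(\lambda)F\|_X,\qquad F\in V^*.
\end{equation}
\end{lemma}
\begin{proof}
For the first claim we must show that $|p|\ge c|\lambda|(1+r/X)$. We start with
\begin{equation}\label{step1}
|p|\ge c|\lambda|.
\end{equation}
If $\alpha(r)\le|\lambda|/2$, this follows from \eqref{p1}. Otherwise $\alpha(r)>|\lambda|/2\ge L/2$, and the bracket in \eqref{p2} is at most $C(\alpha(r)+\beta(r))\le Cr/\alpha(r)$. Hence $|p|\ge c\alpha(r)\ge c|\lambda|/2$.

Next we show
\begin{equation}\label{step2}
|p|\ge c\,\delta r/|\lambda|.
\end{equation}
If $r\le|\lambda|^2/L^2$, this follows from \eqref{step1} and $\delta\le C$. So let $r>|\lambda|^2/L^2$, which implies $r\ge1$ and $|\lambda|^2\le r/4$. If $|\lambda|\beta(r)\le r/4$, then \eqref{p3} gives $|p|\ge r/2$, which suffices. If $|\lambda|\beta(r)>r/4$, the definition of $\rho$ gives
$$\eta\ge\frac{\beta(r)}r\exp\Big(-\frac{\tau r}{\beta(r)^2}\Big)\ge\frac1{8|s|}\exp\Big(-\frac{16\tau|\lambda|^2}r\Big).$$
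Thus $\delta\le\sigma+16|\lambda|^2/r$, and \eqref{step2} follows from \eqref{p5} and \eqref{step1}.

If $X=|\lambda|^2/\delta$, then \eqref{step1} and \eqref{step2} give the required bound. Otherwise $\alpha(X)=|\lambda|$. In that case we use \eqref{step1} for $r\le X$, and \eqref{p4} together with $X\ge c|\lambda|$ for $r\ge X$.

Finally, by \eqref{Xhigh}, the operator
$$P_j(\mu)/\mu-P_j(\lambda)/\lambda=(\mu-\lambda)\big(j-A/(\lambda\mu)\big)$$
has $\|\cdot\|_X$-norm at most $Cc_0\delta M\le Cc_0$. A Neumann series gives \eqref{highc}.
\end{proof}

We fix $c_0\in(0,1)$ for which both lemmas hold. Since $x$, $X$ and $\delta$ are even in $s$, the estimates of this section and the next also hold for $R_j^*$ and $Z_j^*$.

\section{Abstract energy estimate}
When $A_1\ne0$, the energy of \eqref{wave} need not decrease. We replace the energy inequality by square integral bounds for the resolvents. They are inherited from two dissipative problems: we remove $B_1$ and $\pl_t^2$ at low frequency, and we remove $A_1$ at high frequency.

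We use the following classical fact. Let $h\ge0$ be harmonic in $\re\lambda>0$, with $\lambda h(\lambda)\le K$ for real $\lambda>0$. Then
\begin{equation}\label{herg}
\int_\R h(\sigma+is)\,ds\le\pi K\qquad\text{for every }\sigma>0.
\end{equation}
Indeed, $\pi h(\sigma+\xi)\ge\int\xi(\xi^2+s^2)^{-1}h(\sigma+is)\,ds$ for $\xi>0$. We multiply by $\xi$ and let $\xi\to\infty$.

\begin{lemma}\label{lowL2}
For $F\in V^*$ and $j=0,1$,
$$\int_{|s|\le L}\|R_j(\lambda)F\|_x^2\,ds\le Ct\|F\|_{V^*}^2.$$
\end{lemma}
\begin{proof}
The operator $S(\lambda)=(\lambda B_0+A)^{-1}$ exists for $\re\lambda>0$ by coercivity. Put $k=S(1)F$ and $w=S(\lambda)B_0k$. Then $\|k\|_V\le\|F\|_{V^*}$ and $S(\lambda)F=k+(1-\lambda)w$. The function
$$h(\lambda)=\re\la B_0w,k\ra=(\re\lambda)\,b[w]+a[w]$$
is harmonic and non-negative. The Schwarz inequality gives $(\re\lambda)h\le b[k]$. On $\re\lambda=\sigma$ we have $\|w\|_x^2\le th$ and $\|k\|_x^2\le t\|k\|_V^2$, because $x\ge\sigma$. So \eqref{herg} proves the assertion with $S$ in place of $R_j$.

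Now $R_j=S-R_j(j\lambda^2+i\lambda B_1)S$. By \eqref{norms}, \eqref{xlow} and \eqref{RH},
$$\|j\lambda^2+i\lambda B_1\|_x\le|\lambda|(|\lambda|+\beta(x))\le Cx.$$
Hence Lemma \ref{low} gives $\|R_jF\|_x\le C\|SF\|_x$.
\end{proof}

\begin{lemma}\label{highL2}
For $y\in H$, $F\in V^*$ and $j=0,1$,
$$\int_{|s|\ge L}M\|Z_1(\lambda)y\|_X^2\,ds\le Ct\|y\|_H^2,\qquad\int_{|s|\ge L}M\|R_j(\lambda)F\|_X^2\,ds\le Ct\|F\|_{V^*}^2.$$
\end{lemma}
\begin{proof}
The operator $T_j(\lambda)=(j\lambda+B+A_0/\lambda)^{-1}$ exists for $\re\lambda>0$ by coercivity. For $y\in H$ and $k\in V$ put
$$w=T_j(\lambda)(jy-A_0k/\lambda),\qquad U=(w+k)/\lambda,\qquad K=j\|y\|_H^2+a[k].$$
Pairing the equation $j\lambda w+Bw+A_0U=jy$ with $w=\lambda U-k$, we find
$$h(\lambda):=\re\big(j(w,y)_H+\la A_0U,k\ra\big)=(\re\lambda)\big(j\|w\|_H^2+a[U]\big)+b[w].$$
Again $h$ is harmonic and non-negative, and $(\re\lambda)h\le K$. By \eqref{herg},
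\begin{equation}\label{energy}
\int_\R\big(b[w]+\sigma a[U]\big)ds\le\pi K.
\end{equation}
Since $M\|w\|_X^2\le t\,b[w]+2a[U]+2a[k]/|\lambda|^2$, we get $\int_{|s|\ge L}M\|w\|_X^2\,ds\le4\pi tK$.

From $Z_j=T_j-Z_j(iA_1/\lambda)T_j$, \eqref{Xhigh} and Lemma \ref{high}, we have $\|Z_jG\|_X\le C\|T_jG\|_X$ for all $G\in V^*$. Taking $k=0$ proves the first estimate. Taking $y=0$ proves the second for $F=A_0k$, with the bound $Ct\,a[k]$. A general $F$ equals $A_0k+B_0k$ with $\|k\|_V=\|F\|_{V^*}$, and Lemma \ref{high} gives $M\|R_jB_0k\|_X^2\le Ct\,b[k]/s^2$.
\end{proof}

\begin{remark}\label{reg}
Apply these lemmas with $\sigma=L$ to \eqref{deriv}. Plancherel's theorem shows that $u$ and $v$ lie in $L^2_{loc}([0,\infty);V)\cap H^1_{loc}([0,\infty);H)$, with $u(0)=u_0$ and $v(0)=v_0$. It also bounds their $H$-norms on $[0,1/L]$ by $C(\|u_0\|_V+\|u_1\|_H)$.
\end{remark}

\section{Proof of Theorem \ref{main}}
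We have $\rho(t)\le K\rho(t/K)$ for $K\ge1$, so the constant in \eqref{est} may be enlarged freely. By Remark \ref{reg} we may assume $t\ge1/L$. Let $\|u_0\|_V+\|u_1\|_H=1$, fix $y\in H$ with $\|y\|_H=1$, and put
$$\Phi(\mu)=(\hat u(\mu)-\hat v(\mu),y)_H.$$
From \eqref{laplace} and \eqref{deriv} we obtain two expressions, in which all operators are evaluated at $\mu$:
\begin{align}
\hat u-\hat v&=-\mu^2R_1R_0f+\mu R_1u_0+\frac{v_0-\mu R_0f}{1-\mu}\label{idlow}\\
&=\frac{u_0+q_1}\mu+\frac{v_0}{1-\mu}-\frac{u_0+q_0}{\mu(1-\mu)}.\label{idhigh}
\end{align}
We choose $\tau=c_0t/2$ and introduce the curves
$$\Gamma_l:\ \mu=\lambda-c_0x(s)\quad(|s|\le L),\qquad
\Gamma_h:\ \mu=\lambda-\frac2t\log_+\frac1{8|s|\eta}\quad(|s|\ge L).$$
On $\Gamma_h$ we have $\lambda-\mu=c_0(\delta-\sigma)$, and on both curves $|d\mu|\le3\,ds$. Joining them by horizontal segments at $s=\pm L$, we get a contour $\Gamma$ which agrees with the line $\re\mu=\sigma$ for large $|s|$. By Lemmas \ref{low} and \ref{high}, $\Phi$ is holomorphic near the closed region between this line and $\Gamma$.

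At $s=\pm L$, both $x$ and $X$ are bounded below by a constant. So $\|R_j(\lambda)\|_{V^*\to V}\le C$ there by Lemma \ref{low}. By \eqref{lowc} and \eqref{highc}, $\|R_j(\mu)\|_{V^*\to H}\le C$ on the closed horizontal segments. Hence $|\Phi|\le C$ on them.

The bound \eqref{Phi'} below shows that $\Phi'$ is integrable on $\re\mu=\sigma$. Fourier inversion and Cauchy's theorem therefore give
$$t\,(u(t)-v(t),y)_H=-\frac1{2\pi i}\int_\Gamma e^{t\mu}\Phi'(\mu)\,d\mu.$$
We divide by $t$ and integrate by parts on $\Gamma\setminus\Gamma_h$. The boundary terms and the horizontal segments contribute ${\cal O}(1/t)$, since $\re\mu\le1/t$. Thus
\begin{equation}\label{split}
|(u(t)-v(t),y)_H|\le\int_{\Gamma_l}|e^{t\mu}\Phi|\,|d\mu|+\frac1t\int_{\Gamma_h}|e^{t\mu}\Phi'|\,|d\mu|+\frac Ct.
\end{equation}

\medskip\noindent\emph{Low frequency part.}
Put $\ell=\sigma+\alpha(\sigma)$. Since $x\ge\sigma$, concavity gives $|s|\le x+\alpha(x)\le\ell xt$. On $\Gamma_l$ we have $|\mu|\le C\ell xt$ and $|e^{t\mu}|=e^{1-c_0xt}$. Hence
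$$|\mu^2e^{t\mu}|\le C\ell^2,\qquad|e^{t\mu}|\le Ce^{-c_0|s|/\ell}.$$
By \eqref{idlow} and \eqref{lowc}, $|\Phi(\mu)|\le C(1+|\mu|^2N^2)$, where
$$N=\|R_0(\lambda)f\|_x+\|R_1(\lambda)u_0\|_x+\|R_1(\lambda)^*y\|_x.$$
Lemma \ref{lowL2} and $t\ell\ge1$ now yield
\begin{equation}\label{lowpart}
\int_{\Gamma_l}|e^{t\mu}\Phi|\,|d\mu|\le C(\ell+t\ell^2)\le C\big(t^{-1}+t\,\alpha(1/t)^2\big).
\end{equation}

\medskip\noindent\emph{High frequency part.}
Let $|s|\ge L$ and $0\le\lambda-\mu\le c_0\delta$. Differentiating $q_j=Z_j(\mu)(u_1-Au_0/\mu)$, we get
\begin{equation}\label{q'}
q_j'=-Z_j\,(j-A/\mu^2)\,q_j+\mu^{-1}R_jAu_0.
\end{equation}
By \eqref{Xhigh}, $\|j-A/\mu^2\|_X\le CM$. Put
$$N_j=M^{1/2}\big(\|Z_j(\lambda)u_1\|_X+\|R_j(\lambda)Au_0\|_X+\|Z_j(\lambda)^*y\|_X\big).$$
We move the first factor $Z_j$ in \eqref{q'} onto $y$ and use \eqref{highc}. This gives
$$|(q_j,y)_H|\le CN_j,\qquad|(q_j',y)_H|\le C(N_j^2+N_j/|s|).$$
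Since $|\mu|,|1-\mu|\ge|s|\ge L$, it follows from \eqref{idhigh} that
$$|\Phi'(\mu)|\le C\big((1+N_0^2)s^{-2}+N_1^2|s|^{-1}\big).$$
By Lemma \ref{high} and $M\le t$, we have $N_0^2\le Ct+CM\|R_0(\lambda)Au_0\|_X^2$. So Lemma \ref{highL2} provides a function $k\ge0$ such that
\begin{equation}\label{Phi'}
|\Phi'(\mu)|\le Ct\Big(\frac1{s^2}+\frac{k(s)}{|s|}\Big),\qquad\int_{|s|\ge L}k(s)\,ds\le1.
\end{equation}
On $\Gamma_h$ we have $|e^{t\mu}|\le C\min(1,s^2\eta^2)\le C|s|\eta$. Therefore
$$\frac1t\int_{\Gamma_h}|e^{t\mu}\Phi'|\,|d\mu|\le C\int_\R\min(s^{-2},\eta^2)\,ds+C\eta\le C\rho(c_0t/2).$$
Together with \eqref{split} and \eqref{lowpart}, this proves \eqref{est}.

\medskip\noindent\emph{The profile $\tilde v$.}
Suppose that $\beta(r)\le Cr^\theta$ for $r\ge1$, where $0\le\theta<1/2$. The last term of \eqref{rho} then decays exponentially, so it remains to estimate $\tilde v-v$. Its transform is
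$$\Psi(\mu)=\frac{v_0-\mu R_0f}{1-\mu}=\frac{v_0-u_0-q_0}{1-\mu}.$$
This is the last term of \eqref{idlow}, so it obeys \eqref{lowpart}.

For $|s|\ge L$ put $Y=C_1|\lambda|^{1/(1-\theta)}$. We take $C_1$ so large that $Y\ge1$ and $|\lambda|\beta(r)\le r/2$ for $r\ge Y$. Note that $c|\lambda|\le Y\le C|\lambda|^2$. For $j=0$, \eqref{p3} and \eqref{step1} give $|p|\ge c|\lambda|(1+r/Y)$, so $\|Z_0(\lambda)\|_Y\le C$. Moreover $\|A\|_Y\le2Y$, and the corresponding dual norm of $Au_0$ is at most $C\sqrt Y$. Hence $\|q_0\|_Y\le C$, and $\|q_0'\|_Y\le CY/s^2$ by \eqref{q'}. Thus
$$\|\Psi'(\lambda)\|_H\le C\big(s^{-2}+Y|s|^{-3}\big).$$
This is integrable uniformly in $t$, because $1/(1-\theta)<2$. Taking $\sigma=L$, we see that $\tilde v-v$ is continuous for $t>0$ and bounded by $C$ on $[1,1/L]$. For $t\ge1/L$ we apply the argument for \eqref{split} to $(\Psi,y)_H$, leaving the part $|s|\ge L$ of the line unshifted. That part contributes ${\cal O}(1/t)$, and \eqref{est2} follows. \qed

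\begin{remark}\label{kappa}
Suppose that $\alpha(x)(\alpha(x)+\beta(x))\ge x$ for a single $x>0$. Put $g=-\beta(x)$ and choose $0<n\le\alpha(x)$ with $n^2-gn=x$. The scalar pair $A=x+in$, $B=1+ig$ is of type $(\alpha,\beta)$, and $u=e^{-int}$ solves \eqref{wave}. Every solution of \eqref{heat} tends to zero, since $\re(A/B)=n^2/(1+g^2)$. So none of them approximates $u$.
\end{remark}

For symmetric $A$, individual solutions need no condition on the size of $B_1$.

\begin{proposition}\label{individual}
Assume only \eqref{pos} and $A_1=0$. Then for all $u_0\in V$ and $u_1\in H$,
$$\int_0^\infty\|u-\tilde v\|_H^2\,dt\le\frac12\big(a[u_0]+\|u_1\|_H^2\big),\qquad\lim_{t\to\infty}\|u(t)-v(t)\|_H=0.$$
\end{proposition}
\begin{proof}
Here $Z_j=T_j$. We combine \eqref{deriv} and \eqref{energy} with Plancherel's theorem and let $\sigma\to0$. This gives
$$\int_0^\infty\|\pl_tu\|_H^2\,dt\le\frac12\big(a[u_0]+\|u_1\|_H^2\big),\qquad\int_0^\infty\|\pl_tv\|_H^2\,dt\le\frac12a[v_0].$$
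Since $\hat u-\hat{\tilde v}=-Z_0q_1$ and $\|Z_0\|_{H\to H}\le1$, the first claim follows. Now $u-v=u-\tilde v-\pl_tv$ and its derivative both lie in $L^2(0,\infty;H)$, which gives the second.
\end{proof}

\section{Proof of Theorem \ref{main2}}
We first construct examples for a fixed time $t$. The first two terms of $\rho$ are attained by numbers.

\begin{lemma}\label{exlow}
For every sufficiently large $t$ there is a pair of type $(\alpha,0)$ on $H=\CC$, with $B=1$, such that $D(t)\ge c(t^{-1}+t\,\alpha(1/t)^2)$.
\end{lemma}
\begin{proof}
Take $A=z=1/t+i\varepsilon\alpha(1/t)$, $u_0=0$ and $u_1=1$. Put $\zeta=t|z|^2$, so that $1/t\le|z|\le\zeta\le1/t+\varepsilon^2$. We have
$$u(t)=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\sqrt{1-4z}},\qquad\lambda_\pm=\frac{-1\pm\sqrt{1-4z}}2,\qquad v(t)=\frac{e^{-tz}}{1+z}.$$
Since $\lambda_+=-z-z^2+{\cal O}(|z|^3)$,
$$e^{tz}(u(t)-v(t))=z(3-tz)+{\cal O}(\zeta^2+e^{-t/2}).$$
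As $\re(tz)=1$, we have $|z(3-tz)|\ge\zeta$. It suffices to fix $\varepsilon$ small.
\end{proof}

For the third term we use non-commuting operators. A wave packet of frequency about $\omega$ travels with little loss, and at time $t$ it meets a direction in which the norm of $H$ is larger. The constants in the next lemma are absolute.

\begin{lemma}\label{exhigh}
There is $\omega_0\ge1$ with the following property. For $\omega,M\ge\omega_0$ and $t>0$ there is a pair satisfying \eqref{pos}, with $A_1=0$ and $B_0=Id$, such that
$$a[w]\le\omega^2M\,b[w],\qquad|\la B_1w,w\ra|\le a[w]/\omega,\qquad D(t)\ge c\,\omega^{-1}e^{-10t/M}.$$
\end{lemma}
\begin{proof}
In this proof $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2((1,2),d\xi)$. Fix a real $\phi\in C_0^\infty(1,2)$ with $\|\phi\|=1$. For $0<\varepsilon\le1$ put
$$X=\omega^2M,\qquad J=X^{-1}+\varepsilon\omega^{-2}(\cdot,\phi)\phi,\qquad G=(\omega\xi)^{-1}.$$
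Let $H$ and $V$ be the space $L^2(1,2)$, with
$$\|w\|_H^2=(Jw,w),\qquad\la Aw,w\ra=\|w\|^2,\qquad\la Bw,w\ra=((J+iG)w,w),$$
and $\|\cdot\|_V$ as in \eqref{pos}. The first two inequalities are clear. The equations become
$$Ju''+(J+iG)u'+u=0,\qquad(J+iG)v'+v=0,$$
with $(1+J+iG)v(0)=(J+iG)u_0+Ju_1$.

\emph{Approximate solutions.} For $\varepsilon=0$ both equations are diagonal. Put
$$k=X^{-1}+iG,\qquad\mu=-\frac1k,\qquad\lambda=\frac{2\mu}{1+\sqrt{1-4\mu^2/X}},$$
so that $\lambda^2/X+k\lambda+1=0$. For large $\omega_0$, both $\lambda/(i\omega)$ and $\mu/(i\omega)$ equal $\xi+{\cal O}(1/M)$ in $C^3[1,2]$. Moreover
$$\re\mu=-\frac{|\mu|^2}X,\qquad\re\lambda=-\frac{|\lambda|^2}{X+|\lambda|^2},\qquad|\lambda|=|\mu|\,\Big|1+\frac{\lambda^2}X\Big|\le|\mu|\le2\omega,$$
where we used $\lambda^2/X=-\xi^2/M+{\cal O}(M^{-2})$. Hence $-4/M\le\re\mu\le\re\lambda\le0$. Put $\Lambda=e^{4t/M}$, and for $0\le\tau\le t$ define
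$$u^0(\tau)=e^{\lambda(\tau-t)}\phi,\qquad v^0(\tau)=-\frac{e^{\mu\tau-\lambda t}}{\lambda(1+k)}\,\phi,\qquad h=(u^0,\phi),\qquad h_1=(v^0,\phi).$$
We take $u_0=u^0(0)$ and $u_1=\lambda u_0$. Then $u^0,v^0$ solve the problems with $\varepsilon=0$, because $(1+k)v^0(0)=-u_0/\lambda=ku_0+u_1/X$. Both exponentials have modulus at most $\Lambda$, and
\begin{equation}\label{ex1}
\|u_0\|_V+\|u_1\|_H\le C\Lambda,\qquad h(t)=1,\qquad|h_1(t)|\le C/\omega.
\end{equation}

We claim that for $0\le n\le3$,
\begin{equation}\label{ex2}
|h^{(n)}(\tau)|\le\frac{C\Lambda\omega^n}{(1+\omega(t-\tau))^2},\qquad|h_1^{(n)}(\tau)|\le\frac{C\Lambda^3\omega^{n-1}}{(1+t-\tau)^2}.
\end{equation}
Each follows from the trivial bound and two integrations by parts in $\xi$. For $h$ we use the phase $\lambda(\tau-t)$ and $|\pl_\xi\lambda|\ge\omega/2$. For $h_1$ we use the phase $i\omega\xi(\tau-t)$ and put the rest into the amplitude. The first two $\xi$-derivatives of $\mu\tau-\lambda t-i\omega\xi(\tau-t)$ are ${\cal O}(\omega t/M)={\cal O}(\omega\Lambda)$, so the second derivative of this amplitude is ${\cal O}(\Lambda^3\omega^{n+1})$.

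\emph{The errors.} The functions $d_1=u^0-u$ and $d_0=v^0-v$ satisfy
$$jJd_j''+(J+iG)d_j'+d_j=F_j,\qquad F_1=\varepsilon\omega^{-2}(h''+h')\phi,\quad F_0=\varepsilon\omega^{-2}h_1'\phi.$$
The initial conditions are $d_1(0)=d_1'(0)=0$ and
$$(1+J+iG)d_0(0)=\varepsilon\omega^{-2}\big(h_1(0)-h(0)-h'(0)\big)\phi.$$
By \eqref{ex2},
$$\|d_j(0)\|+\sup_{[0,t]}\|F_j\|+\int_0^t\|F_j'\|\,d\tau\le C\varepsilon\Lambda^3.$$
Pairing the equation with $d_j'$ gives
$$\frac d{d\tau}\big(j(Jd_j',d_j')+\|d_j-F_j\|^2\big)\le2\|d_j-F_j\|\,\|F_j'\|.$$
Hence $\|d_j(t)\|\le C\varepsilon\Lambda^3$. We take $\varepsilon=c\Lambda^{-3}$ with $c$ small, and $\omega_0$ large. Then $|(u(t)-v(t),\phi)|\ge1/2$ by \eqref{ex1}, so $\|u(t)-v(t)\|_H\ge\sqrt\varepsilon/(2\omega)$. Dividing by the norm of the data, we get $D(t)\ge c\,\omega^{-1}\Lambda^{-5/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\beta\ne0$, let $K=\max(1,\omega_0\beta(1))$, and for $X\ge1$ put
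$$\omega=\frac{KX}{\beta(X)}\ge\omega_0,\qquad M=\frac X{\omega^2},\qquad Q=\frac{\beta(X)}X\exp\Big(-\frac{10K^2tX}{\beta(X)^2}\Big).$$
If $M\ge\omega_0$, Lemma \ref{exhigh} gives a pair with $D(t)\ge cQ$. It is of type $(0,\beta)$, because $r/\omega\le r\beta(X)/X\le\beta(r)$ for $r\le X$. If $M<\omega_0$, then $Q\le\beta(1)e^{-10t/\omega_0}\le C/t$.

We combine this with Lemma \ref{exlow}. There is $C$ such that for each $t\ge C$, some pair of type $(\alpha,\beta)$ with $B_0=Id$ and some data of norm one satisfy
$$\|u(t)-v(t)\|_H>C^{-1}\rho(Ct).$$
Both sides are continuous in $t$, since the last term of \eqref{rho} is finite and convex. So the same example works in a neighborhood of $t$, and countably many examples cover $[C,\infty)$. We take their orthogonal sum. By \eqref{norms} its coefficients are bounded from $V$ to $V^*$, and by Jensen's inequality it is of type $(\alpha,\beta)$.
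\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the two theorems, the properties in question are equivalent to $\rho(t)={\cal O}(t^{-\gamma})$ and to $\rho(t)\to0$. The second term of \eqref{rho} gives the conditions on $\alpha$. The third term $\rho_3$ is bounded and satisfies
$$\sup_{t>0}t^\gamma\rho_3(t)=(\gamma/e)^\gamma\sup_{x\ge1}\frac{\beta(x)^{1+2\gamma}}{x^{1+\gamma}},\qquad\lim_{t\to\infty}\rho_3(t)=\lim_{x\to\infty}\frac{\beta(x)}x.\qedhere$$
\end{proof}

Finally we show that the range $\theta<1/2$ for the profile $\tilde v$ is the whole range.

\begin{proposition}\label{half}
There are a pair of type $(0,C\sqrt x)$ with $B_0=Id$, and data $u_0=0$, $u_1\in H$, such that $\|u(t)-\tilde v(t)\|_H$ is essentially unbounded near every integer $t\ge2$.
\end{proposition}
\begin{proof}
Put $\psi(t)=\sum_{n\ge2}2^{-n}\log_+(1/|t-n|)$. Its Laplace transform satisfies
$$z\hat\psi(z)=\sum_{n\ge2}2^{1-n}e^{-nz}\int_0^1\frac{\sinh zt}t\,dt.$$
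This is bounded on the imaginary axis and ${\cal O}(|z|)$ for $\re z\ge0$. By the Phragm\'en--Lindel\"of principle it is bounded for $\re z\ge0$. For small $\varepsilon>0$ define $\Theta$ by
$$\frac1{2+\Theta(z)}=\frac13+\varepsilon\big(z\hat\psi(z)-\hat\psi(1)\big).$$
Then $\Theta(1)=1$ and $|\Theta-1|\le1/2$. Let $\chi(\xi)=(\pi^{-1}\re\Theta(i\xi))^{1/2}$. For $\re z>0$,
\begin{equation}\label{poisson}
\int_\R\chi(\xi)^2\Big(\frac1{1+i\xi}+\frac1{z-i\xi}\Big)d\xi=1+\Theta(z).
\end{equation}
Indeed, the real parts agree by Poisson's formula, and both sides are real at $z=1$.

Take $H=\CC\oplus L^2(\R)$, $V=\CC\oplus L^2(\R,(1+\xi^2)d\xi)$ and
$$A(w_0,w_1)=\big(0,(1+\xi^2)w_1\big),\qquad B(w_0,w_1)=\Big(w_0+\int\chi w_1\,d\xi,\ (1+i\xi)w_1-\chi w_0\Big).$$
Since $\chi$ is bounded, this pair is of type $(0,C\sqrt x)$, and $B_0=Id$. For $u_1=(1,0)$, the first component of $R_0(\lambda)u_1$ is $\lambda^{-1}(1+m(\lambda))^{-1}$, where by \eqref{poisson}
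$$m(\lambda)=\int_\R\frac{\lambda\chi^2\,d\xi}{(1+i\xi)(\lambda+1-i\xi)}=\frac\lambda{\lambda+2}\big(1+\Theta(\lambda+1)\big).$$
On $\re\lambda=1$ this component therefore equals
$$\big(\tfrac13-\varepsilon\hat\psi(1)\big)\lambda^{-1}+\varepsilon\hat\psi(\lambda+1)+{\cal O}(|\lambda|^{-2}).$$
So for $t>0$, the first component of $\tilde v(t)$ differs from $\varepsilon e^{-t}\psi(t)$ by a continuous function. Since $u$ is continuous, the claim follows.
\end{proof}

\section{Applications}
We apply Theorem \ref{main} to the equation
\begin{equation}\label{euc}
\pl_t^2u-\sum_{i,j=1}^d\pl_i(g_{ij}\pl_ju)+W\cdot\nabla u+(q+E\cdot\nabla)\pl_tu=0
\end{equation}
on $\R^d$. All coefficients are real, bounded and measurable functions of $x$. The matrix $(g_{ij})$ is symmetric with $(g_{ij})\ge Id$, we have $q\ge1$, and $W,E$ are divergence free in the sense of distributions. We take $H=L^2$, $V=H^1$ and
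$$A=-\sum_{i,j}\pl_ig_{ij}\pl_j+W\cdot\nabla,\qquad B=q+E\cdot\nabla.$$
The rate is governed by the growth of a stream matrix of the drift $W$.

\begin{theorem}\label{app}
Assume $\|W\|_{L^\infty}(\|W\|_{L^\infty}+\|E\|_{L^\infty})<1$. Suppose that $W_j=\sum_i\pl_iS_{ij}$, where $S$ is a measurable real antisymmetric matrix with
$$|S(x)-S(y)|\le C(1+|x-y|)^\nu,\qquad0\le\nu<1.$$
Then the solution of \eqref{euc} with data $u_0\in H^1$, $u_1\in L^2$ satisfies
$$\|u(t)-v(t)\|_{L^2}\le Ct^{\nu-1}(\|u_0\|_{H^1}+\|u_1\|_{L^2}),\qquad t\ge1.$$
If $E=0$, the same estimate holds with $\tilde v$ in place of $v$.
\end{theorem}
\begin{proof}
The first order terms are skew-symmetric, so \eqref{pos} holds for an equivalent norm on $H^1$. Let $w\in C_0^\infty$, $b[w]=1$ and $r=a[w]$. Then
$$|\la A_1w,w\ra|\le\|W\|_{L^\infty}\sqrt r,\qquad|\la B_1w,w\ra|\le\|E\|_{L^\infty}\sqrt r.$$
Let $S^R$ be a mollification of $S$ at scale $R\ge1$, so that $|S-S^R|\le CR^\nu$ and $|\nabla S^R|\le CR^{\nu-1}$. By antisymmetry,
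$$\int(W\cdot\nabla w)\bar w\,dx=\sum_{i,j}\int\Big((\pl_iS^R_{ij})\,\pl_jw\,\bar w-(S-S^R)_{ij}\,\pl_jw\,\pl_i\bar w\Big)dx.$$
This is ${\cal O}(R^{\nu-1}\sqrt r+R^\nu r)$. For $r\le1$ we choose $R=r^{-1/2}$. By density, the pair is of type $(\alpha,\beta)$ with
$$\alpha(r)=\min\big(\|W\|_{L^\infty}\sqrt r,\ Cr^{1-\nu/2}\big),\qquad\beta(r)=\|E\|_{L^\infty}\sqrt r.$$
These functions satisfy \eqref{RH}, and $\rho(t)={\cal O}(t^{\nu-1})$ as $t\to\infty$. So Theorem \ref{main} applies.
\end{proof}

In particular, the rate is $t^{-1}$ when $S$ is bounded. When $W=0$, this holds with no restriction on the size of $E$.

\begin{small}
\begin{thebibliography}{99}
\bibitem{Ar} N. Artamonov, Exponential decay of semigroups for second order non-selfadjoint linear differential equations, arXiv:1012.2239.
\bibitem{At-Ma} H. Attouch and P.-E. Maing\'e, Asymptotic behavior of second-order dissipative evolution equations combining potential with non-potential effects, arXiv:0905.0092.
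\bibitem{Ba-Du} C. J. K. Batty and T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, J. Evol. Equ. 8 (2008), 765--780.
\bibitem{Bo-To} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, Math. Ann. 347 (2010), 455--478.
\bibitem{Ch-Ha} R. Chill and A. Haraux, An optimal estimate for the difference of solutions of two abstract evolution equations, J. Differential Equations 193 (2003), 385--395.
\bibitem{Ik-Ni} R. Ikehata and K. Nishihara, Diffusion phenomenon for second order linear evolution equations, Studia Math. 158 (2003), 153--161.
\bibitem{Ja-Tr-Tr-Vo} B. Jacob, C. Tretter, C. Trunk and H. Vogt, Numerical range and quadratic numerical range for damped systems, arXiv:1703.07447.
\bibitem{Kr-La-To} S. Kr\'ol, Y. Latushkin and Y. Tomilov, Diffusion phenomena for evolution equations, arXiv:2611.14951.
\bibitem{Ni} H. Nishiyama, Remarks on the asymptotic behavior of the solution to an abstract damped wave equation, arXiv:1505.01794.
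\bibitem{Ra-To-Yo} P. Radu, G. Todorova and B. Yordanov, The generalized diffusion phenomenon and applications, SIAM J. Math. Anal. 48 (2016), 174--203.
\bibitem{So} M. Sobajima, Asymptotic expansion for a class of second-order evolution equations in the energy space and its applications, arXiv:2410.19366.
\bibitem{Ve} K. Veseli\'c, Energy decay of damped systems, arXiv:math/0312376.
\end{thebibliography}
\end{small}

\end{document}
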